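\documentclass[11pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}

\newtheorem{thm}{Theorem}
\newtheorem{prb}{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Maximal degrees in subgraphs of Kneser graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frankl and Kupavskii proved an essentially sharp lower bound on the maximum degree of a large induced subgraph of the Kneser graph $KG(n,k)$ with at least one edge, for large $k$ and $n\ge 64k^2$. The bound is close to half the number of vertices. We give a short proof of this theorem and of the structural result behind it. The structure is obtained by weighting each element with its degree and counting the $k$-sets of large weight. The proof also halves the required number of vertices, and the new threshold is asymptotically best possible.
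\end{abstract}

\maketitle

\section{Introduction}

For integers $k\ge2$ and $n\ge 2k$, write $[n]:=\{1,\ldots,n\}$ and let $\binom{[n]}k$ be the collection of its $k$-element subsets. These subsets are the vertices of the Kneser graph $KG(n,k)$, in which adjacency means disjointness. Its independent sets are the \emph{intersecting} families, and by the Erd\H os--Ko--Rado theorem \cite{EKR} the largest of them have size $\binom{n-1}{k-1}$. For $n>2k$, Hilton and Milner \cite{HM} showed that a largest intersecting family with no common element is
$$\h(x,F):=\{F\}\cup\Big\{A\in\binom{[n]}k: x\in A,\ A\cap F\neq\emptyset\Big\},\qquad\text{where } x\notin F\in\binom{[n]}{k}.$$

\begin{defn}
For $\ff\subset\binom{[n]}k$, $x\in[n]$ and $S\subset[n]$, put
$$\ff(x):=\{F\setminus\{x\}: x\in F\in\ff\},\qquad \ff(\bar S):=\{F\in\ff: F\cap S=\emptyset\}.$$
The maximum degree of the subgraph induced on $\ff$ is $d(\ff):=\max_{F\in\ff}|\ff(\bar F)|$.
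\end{defn}

The least number of edges induced by a family of given size was studied, among others, by Das, Gan and Sudakov \cite{DGS}. After Huang's theorem \cite{Hua} on induced subgraphs of the hypercube, Friedgut asked the corresponding question for degrees. Frankl and Kupavskii \cite{FK} posed it in the following generality.

\begin{prb}
How small can $d(\ff)$ be if $\ff\subset\binom{[n]}k$ has a given size and is not intersecting?
\end{prb}

{\bf Example.} Add to $\h(x,F)$ one set that contains $x$ and misses $F$. The resulting family $\D$ has $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+2$ members and induces a single edge. Thus $|\D|$, which is about $k\binom{n-2}{k-2}$ in our range, is the natural unit of size for the problem.

\medskip
The main results of \cite{FK} are a structural theorem for families with small $d(\ff)$ and the degree bound that follows from it (Theorems 5 and 8 there). We prove both in a slightly stronger form. Logarithms are binary, and a binomial coefficient with negative lower index is $0$.

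\begin{thm}\label{thmstr}
Let $k,t\ge2$ and $n\ge16t^2k^2$ be integers, and put $L:=\lceil\log(16t^2k)\rceil$. Suppose that $\ff\subset\binom{[n]}k$ satisfies
$$|\ff|\ge 256\,t^4L^2\binom{n-2}{k-2}\qquad\text{and}\qquad d(\ff)\le\Big(1-\frac1t\Big)|\ff|.$$
Then there is a set $S$ with $|S|\le t$ and $|\ff(\bar S)|\le\binom{n-4}{k-4}$. Moreover, for each $x\in S$, more than $\frac{|\ff|}{t+1}$ sets $F\in\ff$ satisfy $F\cap S=\{x\}$.
\end{thm}

{\bf Remark.} The version in \cite{FK} assumes that $|\ff|\ge|\D|$ and that $k$ is large, with $(10t\log k)^7\le k$ given as sufficient. It concludes that $|\ff(x)|\ge k^{-1/2}|\ff|$ for $x\in S$. This is contained in Theorem~\ref{thmstr}. Indeed, for such $k$ we have $L\le2\log k$, hence $k\ge512t^4L^2\ge(t+1)^2$, while $|\D|\ge\frac k2\binom{n-2}{k-2}$ by Claim~\ref{claD} below.

\begin{thm}\label{thmmain}
Let $k\ge2^{22}$ and $n\ge64k^2$. If $\ff\subset\binom{[n]}k$ is not intersecting and $|\ff|\ge2|\D|$, then
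\begin{equation}\label{eqmain}
d(\ff)\ \ge\ \frac{|\ff|-\binom{n-2}{k-2}}2\cdot\frac{\binom{n-k-1}{k-1}}{\binom{n-2}{k-1}}-\binom{n-k-2}{k-2}\ \ge\ \frac12\Big(1-\frac{k^2}n\Big)|\ff|-\frac32\binom{n-k-2}{k-2}.
\end{equation}
In particular, $d(\ff)\ge0.49|\ff|$.
\end{thm}

In \cite{FK}, inequality \eqref{eqmain} is proved for $|\ff|\ge4|\D|$, and the sufficient condition on $k$ quoted above requires $k>2^{73}$. That paper also describes the extremal families of size close to $|\D|$. We neither use nor reprove this description.

We keep the outline of Frankl and Kupavskii: single out the elements of large degree, bound their number by inclusion--exclusion, and finish with the expander mixing lemma. The simplification is in the main step. They pass to a random subfamily with small pairwise intersections, count the sets that meet many of its members, and average. They then repeat this argument to bring $|S|$ down to $t$. We instead give each element a weight proportional to its degree. Every member of $\ff$ has large weight, whereas very few $k$-sets can collect much weight from elements of small degree. This one count gives all the assertions of Theorem~\ref{thmstr}.

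The closest later work is by Chau, Ellis, Friedgut and Lifshitz \cite{CEFL}. By a longer spectral and stability argument, they obtained asymptotically sharp bounds already for $n\ge Ck$. Their theorem concerns families of size at least $\binom{n-1}{k-1}$ and has relative error $O(\sqrt{k/n})$, so it does not imply \eqref{eqmain}. Our method does not reach their range of $n$.

\medskip
{\bf Tightness.} Neither the factor $2$ in the hypothesis of Theorem~\ref{thmmain} nor the coefficient $\frac32$ in \eqref{eqmain} can be decreased; see Section~\ref{secopt}.

\section{Simple bounds}

From now on we write
$$M:=\binom{n-2}{k-2},\qquad R:=\binom{n-4}{k-4}.$$
Any two elements lie together in exactly $M$ of the $k$-sets. We shall use the inequality $\binom{n-i-1}{k-i-1}\le\frac kn\binom{n-i}{k-i}$ without comment.

\begin{cla}\label{claD}
If $n\ge k^2$, then $|\D|\ge\frac k2M$.
\end{cla}
\begin{proof}
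By inclusion--exclusion, at least $kM-\binom k2\binom{n-3}{k-3}\ge\big(1-\frac{k^2}{2n}\big)kM$ sets contain $x$ and meet $F$.
\end{proof}

For a function $w$ on $[n]$, put $w(A):=\sum_{x\in A}w(x)$. The next lemma is a Chernoff-type estimate. Proving such estimates through elementary symmetric polynomials is an idea of Schmidt, Siegel and Srinivasan \cite{SSS}.

\begin{lem}\label{lemtail}
Let $\ell$ be a positive integer, let $\delta>0$, and let $w:[n]\to[0,\delta]$ satisfy $w([n])\le k$. Then at most $\big(\frac k{\ell\delta}\big)^\ell\binom{n-\ell}{k-\ell}$ sets $A\in\binom{[n]}k$ have $w(A)\ge2\ell\delta$.
\end{lem}
\begin{proof}
Let $\sigma(A)$ be the sum of $w(x_1)\cdots w(x_\ell)$ over all sequences of $\ell$ distinct elements of $A$. Suppose that $w(A)\ge2\ell\delta$. After fewer than $\ell$ elements of $A$ have been chosen, the remaining ones still have total weight at least $\ell\delta$. Summing over $x_\ell,\ldots,x_1$ in turn gives $\sigma(A)\ge(\ell\delta)^\ell$. On the other hand,
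$$\sum_{A\in\binom{[n]}k}\sigma(A)=\binom{n-\ell}{k-\ell}\sigma([n])\le\binom{n-\ell}{k-\ell}k^\ell.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thmstr}}

Put $m:=|\ff|$, $\ell:=2L$ and $r:=4t^2\ell$, so that the assumption on the size of $\ff$ reads $m\ge4r^2M$. Define
$$w(x):=\frac{|\ff(x)|}m,\qquad S:=\Big\{x\in[n]: w(x)>\frac1r\Big\}.$$
Then $w([n])=k$. A set $F\in\ff$ meets at most $w(F)m$ members of $\ff$, and at least $m-d(\ff)\ge m/t$ of them. Therefore
\begin{equation}\label{eqweight}
w(F)\ge\frac1t\qquad\text{for every }F\in\ff.
\end{equation}

Let $X\subset S$ have at most $2r$ elements, and let $x\in X$. At most $2rM\le\frac m{2r}$ sets contain both $x$ and another element of $X$, so
\begin{equation}\label{eqprivate}
\big|\{F\in\ff:F\cap X=\{x\}\}\big|\ge\Big(w(x)-\frac1{2r}\Big)m>\frac m{2r}.
\end{equation}
The families on the left are disjoint for different $x$, which rules out $|X|=2r$. Hence $|S|<2r$, and \eqref{eqprivate} holds with $X=S$.

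Call a $k$-set $A$ \emph{exceptional} if $w(A\setminus S)\ge\frac1{2t^2}=\frac{2\ell}r$. Apply Lemma~\ref{lemtail} with $\delta=1/r$ to the function that equals $w$ outside $S$ and $0$ on $S$. As $\ell\ge4$, the number of exceptional sets is at most
$$(4t^2k)^\ell\binom{n-\ell}{k-\ell}\le(4t^2k)^4\Big(\frac{4t^2k^2}n\Big)^{\ell-4}R\le\frac{(16t^2k)^4}{4^\ell}\,R\le R.$$
By \eqref{eqweight}, every member of $\ff(\bar S)$ is exceptional. Thus $|\ff(\bar S)|\le R$.

Now take $x\in S$. Since $\frac m{2r}\ge M\ge R$, inequality \eqref{eqprivate} provides a non-exceptional $F\in\ff$ with $F\cap S=\{x\}$. For this set, \eqref{eqweight} gives $w(x)>\frac1t-\frac1{2t^2}$. Substituting this in \eqref{eqprivate} and using $r\ge3t^2$, we obtain
$$\big|\{F\in\ff:F\cap S=\{x\}\}\big|>\Big(\frac1t-\frac2{3t^2}\Big)m\ge\frac m{t+1}.$$
These families are pairwise disjoint, and so $|S|\le t$. \qed

\section{Proof of Theorem~\ref{thmmain}}

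Put $m:=|\ff|$ and
$$N:=\binom{n-2}{k-1},\qquad q:=\frac1N\binom{n-k-1}{k-1},\qquad\lambda:=\binom{n-k-2}{k-2}.$$
The first inequality in \eqref{eqmain} then reads $d(\ff)\ge\frac q2(m-M)-\lambda$.

The graph $KG(n-2,k-1)$ has $N$ vertices and is $qN$-regular. By a classical computation of Lov\'asz \cite{Lov}, its eigenvalues are $(-1)^i\binom{n-k-1-i}{k-1-i}$ for $0\le i\le k-1$, and the one with $i=0$ is simple. All the others are thus at most $\lambda$ in absolute value. This is the only outside result that we use. It gives the following standard form of the expander mixing lemma (cf.\ \cite[Section 9.2]{AS} and \cite{CEFL}).

\begin{prop}\label{propmix}
Let $\A,\B$ be families of $a$ and $b$ vertices of $KG(n-2,k-1)$. The number of pairs $(A,B)\in\A\times\B$ with $A\cap B=\emptyset$ is at least $qab-\lambda\sqrt{ab(1-a/N)(1-b/N)}$.
\end{prop}
\begin{proof}
Split each indicator vector into a constant vector and a vector with zero sum. In the bilinear form of the adjacency matrix, the constant parts contribute $qab$ and the mixed terms vanish. The remaining parts have squared norms $a(1-a/N)$ and $b(1-b/N)$, so the Cauchy--Schwarz inequality gives the bound.
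\end{proof}

We need three elementary estimates:
\begin{equation}\label{eqest}
1-\frac{k^2}n\le q\le1,\qquad qM\le\lambda\le M,\qquad R\le\frac{M^2}N\le\frac M2.
\end{equation}
For the first, $1-q$ is the probability that a random $(k-1)$-subset of an $(n-2)$-set meets a fixed one, which is at most $\frac{(k-1)^2}{n-2}\le\frac{k^2}n$. The other two follow from $\frac MN=\frac{k-1}{n-k}$, which gives $qM=\frac{n-k-1}{n-k}\lambda$ and $R\le\binom{n-3}{k-3}=\frac{k-2}{n-2}M\le\frac{M^2}N$.

The second inequality in \eqref{eqmain} is immediate from \eqref{eqest}. By Claim~\ref{claD} we have $m\ge kM\ge k\lambda$, so the right-hand side of \eqref{eqmain} is at least $\big(\frac{63}{128}-\frac3{2k}\big)m\ge0.49m$.

It remains to prove the first inequality, and for this we may assume that $d(\ff)\le m/2$. Since $k\ge2^{22}$, we have $k\ge2^{12}(\log k+7)^2\ge2^{12}\lceil\log(64k)\rceil^2$. As $m\ge kM$, Theorem~\ref{thmstr} applies with $t=2$. The set $S$ that it provides is non-empty, because $m>R$.

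\medskip
Suppose first that $S=\{x\}$. As $\ff$ is not intersecting, some $U\in\ff$ avoids $x$. At least $m-R$ members of $\ff$ contain $x$, and fewer than $|\D|\le m/2$ of these meet $U$. Hence
$$d(\ff)\ge\frac m2-R\ge\frac{m-M}2\ge\frac q2(m-M)-\lambda.$$

\medskip
Suppose now that $S=\{x,y\}$, and consider the following families of $(k-1)$-subsets of $[n]\setminus S$:
$$\A:=\{F\setminus S:F\in\ff,\ F\cap S=\{x\}\},\qquad\B:=\{F\setminus S:F\in\ff,\ F\cap S=\{y\}\}.$$
Let their sizes be $a\ge b$. By Theorem~\ref{thmstr}, we have $a+b\ge m-M-R$ and $b>m/3\ge2M$. Every disjoint pair in $\A\times\B$ comes from a disjoint pair in $\ff$, so there are at most $b\,d(\ff)$ such pairs. Put $\lambda':=\lambda(1-b/N)$. Proposition~\ref{propmix}, together with $1-a/N\le1-b/N$ and $\sqrt{ab}\le\frac{a+b}2$, yields
$$d(\ff)\ge qa-\lambda'\,\frac{a+b}{2b}=q\,\frac{a+b}2-\lambda'+\frac{a-b}2\Big(q-\frac{\lambda'}b\Big).$$
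The last term is non-negative, since $\lambda'/b\le M/b\le\frac12\le q$. Moreover, \eqref{eqest} gives $\lambda-\lambda'=\lambda b/N\ge qM^2/N\ge qR$. Therefore
$$d(\ff)\ge\frac q2(m-M-R)-\lambda+qR\ge\frac q2(m-M)-\lambda.$$
This completes the proof. \qed

\medskip
{\bf Remark.} In the proof of \eqref{eqmain}, the lower bound on $k$ served only to ensure that $m\ge2^{12}\lceil\log(64k)\rceil^2M$. If this is added as a hypothesis, then \eqref{eqmain} holds for every $k\ge2$.

\section{Optimality of Theorem~\ref{thmmain}}\label{secopt}

Both constructions below are taken from \cite{FK}. We assume that $k\ge4$ and $n\ge 64k^2$; the union bound, with the sets counted twice taken into account, then gives $|\D|\le kM$.

Fix $k$ and $s\ge k$. Let $\G$ consist of the $k$-sets that contain $\{1,2\}$ and of those that have exactly one element in $\{1,2\}$ and exactly one in $\{3,\ldots,s+2\}$. Then
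$$|\G|=M+2s\binom{n-s-2}{k-2},\qquad d(\G)=(s-1)\binom{n-s-k}{k-2}.$$
As $n\to\infty$, we have $|\G|\ge2|\D|$ and $d(\G)=\frac12|\G|-\big(\frac32+o(1)\big)M$. Both lower bounds in \eqref{eqmain} are also of this form, so the coefficient $\frac32$ is best possible.

Next, let $|\D|\le m\le\binom{n-1}{k-1}$, and enlarge $\h(x,F)$ to a family of size $m$ by adding sets that contain $x$. Its maximum degree is $m-|\D|+1$. For $m=\lceil c|\D|\rceil$ with fixed $1\le c<2$, this equals $\big(1-\frac1c+o(1)\big)m$ as $k$ and $n/k^2$ tend to infinity. The bounds in \eqref{eqmain} are $\big(\frac12-o(1)\big)m$ in this limit. Thus $2|\D|$ cannot be replaced by $c|\D|$ for any $c<2$.

The abstract of \cite{FK} quotes the result with the threshold $kM$ and the subtracted term $M$. The two examples show that these values cannot be taken literally, which is why we have followed the statement in the body of that paper.

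\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{CEFL} H.\,T. Chau, D. Ellis, E. Friedgut and N. Lifshitz, \emph{On the maximum degree of induced subgraphs of the Kneser graph}, Combinatorial Theory; arXiv:2312.06370.

\bibitem{DGS} S. Das, W. Gan and B. Sudakov, \emph{The minimum number of disjoint pairs in set systems and related problems}, Combinatorica 36 (2016), 623--660.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{FK} P. Frankl and A. Kupavskii, \emph{Maximal degrees in subgraphs of Kneser graphs}, arXiv:2004.08718 (2020).

\bibitem{HM} A.\,J.\,W. Hilton and E.\,C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.

\bibitem{Hua} H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math. 190 (2019), 949--955.

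\bibitem{Lov} L. Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{SSS} J.\,P. Schmidt, A. Siegel and A. Srinivasan, \emph{Chernoff--Hoeffding bounds for applications with limited independence}, SIAM J. Discrete Math. 8 (1995), 223--250.

\end{thebibliography}

\end{document}
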